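\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Superelliptic function fields]{Automorphisms and isomorphism classes of superelliptic function fields in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of a function field $y^n=f(x)$ is well understood when $f$ has many roots, because the cyclic Galois group over the $x$-line is then normal. With few roots this can fail, and in positive characteristic only special families have been treated. We determine the automorphism groups and the isomorphism classes for every separable polynomial $f$ and every $n$ prime to the characteristic. The Galois group is normal except for curves of Fermat type, one plane quartic, and certain quotients of the Hermitian curve. We also describe all isomorphisms between nonsingular curves $A(x)=B(y)$ whose degrees differ by at least two and are not both divisible by the characteristic.
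\end{abstract}

\maketitle

\section{Introduction}

Finding the automorphism group of an algebraic function field, and deciding whether two function fields are isomorphic, are classical problems. Both become harder in positive characteristic, where the Hurwitz bound
$$
|\aut(F)|\leq 84(g(F)-1)
$$
may fail and an equation can have symmetries with no counterpart over the complex numbers.

Let $k$ be an algebraically closed field of characteristic $p\geq0$. Among the most frequently used function fields over $k$ are the superelliptic ones,
$$
\cK_{n,f}:=k(x,y)\ \text{ with } y^n=f(x),
$$
where $p\nmid n$ and $f$ is separable. They include the Fermat and Hermitian function fields and, for $p\neq 2$, all hyperelliptic ones. If the Galois group $C_n$ of $\cK_{n,f}/k(x)$ is normal in $\aut(\cK_{n,f})$, the quotient can be read off from the branch points. Kontogeorgis \cite{Kon99} worked out the resulting groups when there are more than $2n$ branch points, all totally ramified, a hypothesis that forces normality.

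With fewer branch points, $C_n$ need not be normal. Over the complex numbers and for prime $n$, the non-normal cases were classified by Wootton \cite{Woo}, and the isomorphism problem was solved by Gonz\'alez-Diez \cite{GD}, following Namba \cite{Nam}. In positive characteristic the known results concern particular shapes of $f$. Leopoldt \cite{Leo} treated the Fermat function fields, Kontogeorgis \cite{Kon98} the equations $x^m+y^n+1=0$, and Kazemifard and Tafazolian \cite{KT} equations defined by Chebyshev polynomials. When $|\deg f-n|\leq 1$ the curve is a nonsingular plane curve, and the classification of Galois points completed by Fukasawa \cite{Fuk} applies. We know of no previous answer for general $f$.

A wider class is given by the separated polynomials
$$
A(x)=B(y).
$$
Stichtenoth \cite{Sti73} studied their automorphisms when $A$ is additive and $p\nmid\deg B$. Further results on that case are in \cite{LM} and \cite{BMZ}.

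In this paper we solve both problems for all the fields $\cK_{n,f}$ of genus at least two, in every characteristic. The automorphism groups are given in Theorem \ref{thm:aut} and the isomorphism classes in Theorem \ref{thm:iso}. The exceptional fields on our list are all known, and the new point is that the list is complete. Along the way, Theorem \ref{thm:sep} describes the isomorphisms between separated polynomials without assuming that either side is additive. Polynomials $f$ with multiple roots are covered only by Theorem \ref{thm:gonal}, which shows that $n+2$ simple roots already force normality.

The main idea is to work with the rational subfield of smallest index rather than with $C_n$. Outside the plane case this subfield is unique, although the extension need not be Galois. Every isomorphism respects it, and this reduces both problems to one polynomial identity. In characteristic zero, the uniqueness is a case of the results of Kawaguchi \cite{Kaw} and Castryck and Cools \cite{CC} on curves in toric surfaces. We prove it in all characteristics with the residue argument classically used for plane curves.

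Section \ref{sec:fields} introduces the function fields, their regular differentials and the exceptional examples. In Section \ref{sec:subfield} we prove the uniqueness statement, and in Section \ref{sec:sep} we apply it to separated polynomials. The automorphism group of $\cK_{n,f}$ is found in Section \ref{sec:aut}, and the isomorphism classes in Section \ref{sec:iso}.

\section{The function fields}\label{sec:fields}

All function fields are over $k$ and are assumed to have genus at least two. All isomorphisms are $k$-linear. A \emph{power of $p$} means $p^s$ with $p>0$ and $s\geq 1$. We write $\mu_n$ for the set of $n$-th roots of unity in $k$.

\subsection{Places at infinity and regular differentials}

Let $2\leq a\leq b-2$, and put
$$
d:=\gcd(a,b),\qquad a_0:=a/d,\qquad b_0:=b/d,\qquad e:=\lceil b/a\rceil .
$$
Give $X$ weight $b_0$ and $Y$ weight $a_0$. We say that $\Phi\in k[X,Y]$ has \emph{type $(a,b)$} if the affine curve $\Phi=0$ is nonsingular and the part of $\Phi$ of highest weight is
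$$
\prod_{i=1}^d\left(X^{a_0}-c_iY^{b_0}\right),\quad\text{ with } c_1,\dots,c_d \text{ distinct and nonzero.}
$$

Such a polynomial is monic of degree $a$ in $X$, and it is irreducible. Indeed, the highest parts of two complementary factors would be coprime, so the resultant of these factors with respect to $X$ would have positive degree in $Y$. The factors would then have a common zero, which would be a singular point.

\begin{lemma}\label{lem:basic}
Let $F=k(x,y)$ with $\Phi(x,y)=0$, where $\Phi$ has type $(a,b)$. Let $D$ be the pole divisor of $y$, and put $\omega:=dy/\Phi_X=-dx/\Phi_Y$.
\begin{enumerate}
\item The differential $\omega$ has no zeros or poles on the affine curve. For $i,j\geq 0$, the differential $x^iy^j\omega$ is regular if $(i+1)b+(j+1)a<ab$. Moreover, $2g(F)-2=ab-a-b-d$.
\item We have $\cL(jD)\subseteq k[y]$ for $j<e$, and $\cL(eD)=\langle 1,y,\dots,y^e,x\rangle$.
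\end{enumerate}
\end{lemma}

\begin{proof}
Consider the roots of $\Phi(X,y)$ in an algebraic closure of $k((1/y))$. They all satisfy $a_0v(x)=b_0v(y)$, and each $c_i$ occurs as the residue of $x^{a_0}/y^{b_0}$. Hence there are at least $d$ poles of $y$, each with ramification index divisible by $a_0$. Since $[F:k(y)]=da_0$, there are exactly $d$ poles $P_1,\dots,P_d$. At $P_i$ we have $v(x)=-b_0$ and $v(y)=-a_0$, and $x^{a_0}/y^{b_0}$ takes the value $c_i$.

The first claim in (1) follows from nonsingularity. If $p\nmid a_0$, then at $P_i$ we have $v(dy)=-a_0-1$ and $v(\Phi_X)=-(a-1)b_0$, because the $c_j$ are distinct. Thus
$$
v_{P_i}(\omega)=ab_0-a_0-b_0-1 .
$$
If $p\mid a_0$, then $p\nmid b_0$, and $dx/\Phi_Y$ gives the same value. The rest of (1) follows.

A function with no poles outside $D$ is a polynomial in $x$ and $y$ of degree less than $a$ in $x$. Its part of highest weight is a monomial times a polynomial of degree less than $d$ in $x^{a_0}/y^{b_0}$. That polynomial cannot vanish at every $c_i$, so the largest pole order of the function equals its weight. Therefore $\cL(jD)$ is spanned by the monomials $x^uy^v$ with $u<a$ and $ub/a+v\leq j$. Now (2) follows from $e<b/a+1<2b/a$.
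\end{proof}

\subsection{The normalizer of the Galois group}

From now on $n\geq2$ is not divisible by $p$, and $f$ is separable of degree $m$ unless stated otherwise. By Kummer theory (see \cite[Proposition 3.7.3]{Sti}),
$$
2g(\cK_{n,f})=(n-1)(m-1)+1-\gcd(n,m).
$$

For fixed $n$, write $f\sim g$ if there is $\nu\in\mathrm{PGL}(2,k)$ such that $g(\nu(x))/f(x)$ is an $n$-th power in $k(x)$. Let $\Gamma_f$ be the group of those $\nu$ that satisfy this condition with $g=f$. The condition says that $\nu$ matches the valuations of $f$ and $g$ modulo $n$, so it has the following concrete meaning.
\begin{itemize}
\item Suppose $m\equiv0$ or $-1\pmod n$. The branch set consists of the roots of $f$, together with $\infty$ if $m\equiv-1$. The condition is that $\deg g\equiv 0$ or $-1 \pmod n$ and that $\nu$ maps the branch set of $f$ onto that of $g$.
\item Otherwise, the condition is that $\nu$ is affine and maps the roots of $f$ onto those of $g$.
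\end{itemize}

\begin{lemma}\label{lem:normalizer}
There is an isomorphism $\cK_{n,f}\to\cK_{n,g}$ mapping $k(x)$ onto $k(x)$ if and only if $f\sim g$. The normalizer of $C_n$ in $\aut(\cK_{n,f})$ is the stabilizer of $k(x)$, and it is a central extension of $\Gamma_f$ by $C_n$.
\end{lemma}

\begin{proof}
By Kummer theory, $\nu$ lifts to an isomorphism exactly when $g(\nu(x))/f(x)^j$ is an $n$-th power for some $j$ prime to $n$. There are at least three branch points. At all but at most one of them the valuation of $f$ is $1$ modulo $n$, and likewise for $g$. Hence $j\equiv1\pmod n$. A lift therefore multiplies $y$ by an element of $k(x)$, so it commutes with $C_n$.
\end{proof}

Two branch sets will need special attention.

\begin{lemma}\label{lem:sets}
Let $n\geq4$ and $p\nmid n$.
\begin{enumerate}
\item The stabilizer of $\mu_n$ in $\mathrm{PGL}(2,k)$ is dihedral of order $2n$, unless $Q:=n-1$ is a power of $p$. In that case it is isomorphic to $\mathrm{PGL}(2,Q)$.
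\item If an element of $\mathrm{PGL}(2,k)$ preserves $\mu_n\cup\{\infty\}$ and moves $\infty$, then $n+1$ is a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $(\alpha Y+\beta)^n-(\gamma Y+\delta)^n$ is proportional to $Y^n-1$, where $\alpha\delta\neq\beta\gamma$. Then $\alpha^i\beta^{n-i}=\gamma^i\delta^{n-i}$ whenever $0<i<n$ and $\binom ni\neq0$. If one of the four entries is zero, the case $i=1$ shows that the map is monomial. If none is zero, no two consecutive values of $i$ can occur, since they would give $\alpha\delta=\beta\gamma$.

If $p\nmid n-1$, then $i=1,2$ occur. If $n-1=Qu$ with $Q$ a power of $p$, $p\nmid u$ and $u>1$, then $i=Q,Q+1$ occur. This proves the first claim.

Now let $n=Q+1$. The space of binary forms
\begin{equation}\label{eq:forms}
\langle X^{Q+1},\,X^QZ,\,XZ^Q,\,Z^{Q+1}\rangle
\end{equation}
is invariant under $\mathrm{GL}(2,k)$. Moving three roots of a squarefree member to $0,1,\infty$ turns it into a multiple of $X^QZ-XZ^Q$. Thus $\mu_n$ is projectively equivalent to $\mathbb{P}^1(\F_Q)$, whose stabilizer is $\mathrm{PGL}(2,Q)$.

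(2) An affine map preserving $\mu_n$ fixes the barycenter $0$. So the stabilizer of $\mu_n\cup\{\infty\}$ is sharply $2$-transitive on this set. It has an elementary abelian normal subgroup $V$ of order $n+1\geq5$, whose nontrivial elements are all conjugate. If $V$ were not a $p$-group, it would be a cyclic subgroup of a torus, and its normalizer would act on it by $\pm1$. This would force $n\leq2$.
\end{proof}

\subsection{The exceptional cases}\label{sec:special}

In the following three cases $C_n$ is not normal.

\textbf{(a)} $f=x^m+1$ with $m\mid n$. If $\varepsilon^m=-1$, then
$$
(x,y)\mapsto\left(\varepsilon x/y^{n/m},\,1/y\right)
$$
is an automorphism that does not preserve $k(x)$.

\textbf{(b)} $n=3$ and $f=x^4+1$, so that $p\neq2,3$. The normalizer of $C_3$ has order $12$. However, the same field is given by $x^4=y^3-1$, and the stabilizer of the branch set $\mu_3\cup\{\infty\}$ is $A_4$. This gives $48$ automorphisms.

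\textbf{(c)} $n=Q+1$ with $Q$ a power of $p$, and $f$ is an additive polynomial with $1<m<Q$ such that
$$
f(h(W))=W^Q+W
$$
for some additive polynomial $h$. These are subfields of the Hermitian function field $w^Q+w=y^{Q+1}$, via $x=h(w)$ (see \cite{GSX}). For $\beta\in\F_{Q^2}$ and $\gamma^Q+\gamma=\beta^{Q+1}$, there is an automorphism
\begin{equation}\label{eq:translations}
(x,y)\mapsto\left(x+h(\beta^Qy+\gamma),\,y+\beta\right).
\end{equation}
It does not preserve $k(x)$ when $\beta\neq0$, since $0<\deg h<n$.

\section{The rational subfield of smallest index}\label{sec:subfield}

We begin with an inequality.

\begin{lemma}\label{lem:ineq}
Let $2\leq a\leq b-2$ with $(a,b)\neq(2,4)$. If $r\geq0$ and $1\leq s<a$ are integers with $(r+1)s\leq a$, then $sb+(r+1)a<ab$.
\end{lemma}

\begin{proof}
If $r=0$, the left side is at most $(a-1)b+a<ab$. If $s=1$, it is at most $b+a^2$, and the hypotheses give $a^2<(a-1)b$. Otherwise both $s$ and $r+1$ are at most $a/2$, so the left side is at most $ab/2+a^2/2<ab$.
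\end{proof}

\begin{theorem}\label{thm:gonal}
Let $F=k(x,y)$, and assume one of the following.
\begin{enumerate}
\item[(A)] $\Phi(x,y)=0$ with $\Phi$ of type $(a,b)$. Put $u:=y$.
\item[(B)] $y^n=f(x)$, where $p\nmid n$ and $f$ is any polynomial with at least $n+2$ simple roots. Put $u:=x$ and $a:=n$.
\end{enumerate}
Then $k(u)$ is the only rational subfield of $F$ of index at most $a$.
\end{theorem}

\begin{proof}
In case (B), change coordinates so that $\infty$ is unramified and $y^n=\prod_\alpha(x-\alpha)^{e_\alpha}$ with $0<e_\alpha<n$. Let $b$ be the number of $\alpha$ with $e_\alpha=1$. In both cases $b\geq a+2$, and $(a,b)\neq(2,4)$ because $g(F)\geq2$.

Suppose $[F:k(t)]\leq a$. Extracting $p$-th roots of $t$ lowers the index, and we will show that the index equals $a$. So we may assume that $F/k(t)$ is separable.

For all but finitely many $c\in k$, the zero divisor $E$ of $t-c$ is reduced and consists of affine points. In case (B) we may also assume that $y\neq0$ at these points. If $\eta$ is a regular differential, the residues of $\eta/(t-c)$ add up to zero. Therefore
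\begin{equation}\label{eq:residue}
\text{no regular differential vanishes at all points of $E$ except exactly one.}
\end{equation}

Group the points of $E$ according to the value of $u$. Let $s$ be the size of a smallest group and $u_0$ the value of $u$ on it. Let $u_1,\dots,u_r$ be the values on the other groups, and put $G:=\prod_{j=1}^r(u-u_j)$. Then $(r+1)s\leq a$. Assume that $s<a$, so that Lemma \ref{lem:ineq} applies.

\textbf{Case (A):} The points in the smallest group have distinct $x$-coordinates $x_1,\dots,x_s$. By Lemmas \ref{lem:basic} and \ref{lem:ineq}, the differential
$$
G\cdot(x-x_2)\cdots(x-x_s)\,\omega
$$
is regular. This contradicts \eqref{eq:residue}.

\textbf{Case (B):} For $n-s\leq j\leq n-1$, put
$$
\eta_j:=G\cdot\prod_\alpha(x-\alpha)^{\lfloor je_\alpha/n\rfloor}\,\frac{dx}{y^j}.
$$
This differential is regular at all finite places. It is regular above $\infty$ if the integer $\sum_\alpha\{je_\alpha/n\}$ exceeds $r+1$, where braces denote the fractional part. That sum is at least $(n-s)b/n$, which exceeds $r+1$ by Lemma \ref{lem:ineq}.

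On the fibre $x=u_0$, linear combinations of the $\eta_j$ give every polynomial in $y$ of degree less than $s$, multiplied by $dx/y^{n-1}$. The $s$ points of the smallest group have distinct $y$-coordinates, so we again contradict \eqref{eq:residue}.

Hence $s=a$, and $E$ is the zero divisor of $u-u_0$. Applying this to two values $c,c'$, we see that $(t-c)/(t-c')$ has the same divisor as some $(u-u_0)/(u-u_0')$. Thus $k(t)=k(u)$.
\end{proof}

This determines the shape of every isomorphism.

\begin{theorem}\label{thm:shape}
Suppose $F=k(x_1,y_1)=k(x_2,y_2)$ with $\Phi_i(x_i,y_i)=0$, where $\Phi_i$ has type $(a_i,b_i)$. Then $a_1=a_2=:a$ and $\lceil b_1/a\rceil=\lceil b_2/a\rceil=:e$, and
$$
y_2=\frac{M(y_1)}{L(y_1)},\qquad x_2=\frac{\lambda x_1+h(y_1)}{L(y_1)^e}.
$$
Here $L,M$ are linearly independent polynomials of degree at most one, $\lambda\in k^\times$, and $\deg h\leq e$. Moreover, in $k(Y)[X]$ we have
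\begin{equation}\label{eq:identity}
L^{ea}\,\Phi_2\!\left(\frac{\lambda X+h}{L^e},\frac ML\right)=\lambda^a\,\Phi_1(X,Y).
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{thm:gonal} gives $a_1=a_2$ and $k(y_1)=k(y_2)$, so $y_2=M/L$. The pole divisors $D_i$ of $y_i$ then satisfy $\cL(jD_2)=L^{-j}\cL(jD_1)$ for all $j$. By Lemma \ref{lem:basic}, $\lceil b_i/a\rceil$ is the least $j$ for which $\cL(jD_i)$ is not contained in $k(y_i)$. So these two numbers agree, and the description of $\cL(eD_1)$ gives the form of $x_2$. After substituting $Y=y_1$, both sides of \eqref{eq:identity} equal $\lambda^a$ times the minimal polynomial of $x_1$ over $k(y_1)$.
\end{proof}

\begin{corollary}\label{cor:infinity}
If $b_2\not\equiv0,-1\pmod a$, then $L$ is constant.
\end{corollary}

\begin{proof}
Suppose $L$ is not constant, and put $U:=\lambda X+h$. Write $\Phi_2=\sum_i \phi_i(Y)X^i$, so that $\deg \phi_i\leq b_2(a-i)/a$. The left side of \eqref{eq:identity} equals
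$$
\sum_i U^iL^{e(a-i)}\phi_i(M/L).
$$
The coefficient of $U^0$ is divisible by $L^2$, since $ea-b_2\geq2$. The coefficient of $U^1$ is divisible by $L$, since $e>b_2/a$. Thus the curve $\Phi_1=0$ is singular at the point $U=L=0$, a contradiction.
\end{proof}

In particular, if $a$ and $b$ are coprime and $b\not\equiv-1\pmod a$, then every automorphism of a function field of type $(a,b)$ fixes the place at infinity. Related uniqueness results in characteristic zero are due to Coppens \cite{Cop}.

\section{Separated polynomials}\label{sec:sep}

Let $A$ be a monic polynomial of degree $a$, and let $B$ have degree $b$. We call $(A,B)$ \emph{admissible} if $2\leq a\leq b-2$, $p\nmid\gcd(a,b)$, and the affine curve $A(X)=B(Y)$ is nonsingular. Then $A(X)-B(Y)$ has type $(a,b)$. Also $A'\neq0$: otherwise $p\nmid b$, and any root of $B'$ would give a singular point.

\begin{theorem}\label{thm:sep}
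Suppose $F=k(x_1,y_1)=k(x_2,y_2)$ with $A_i(x_i)=B_i(y_i)$, where both pairs $(A_i,B_i)$ are admissible. With the notation of Theorem \ref{thm:shape}, one of the following holds.
\begin{enumerate}
\item We have $x_2=\lambda x_1+c$ and $y_2=\alpha y_1+\beta$.
\item The polynomial $L$ is not constant, $p\nmid a$, and there are $c_1,c_2\in k$ such that $A_i(X)-(X-c_i)^a$ is constant for $i=1,2$. Moreover, $x_2-c_2=\lambda(x_1-c_1)/L(y_1)^e$.
\item We have $x_2=\lambda x_1+h(y_1)$ with $h$ non-constant, and $y_2=\alpha y_1+\beta$. Both polynomials $A_i-A_i(0)$ are additive, and $A_2(\lambda X)-\lambda^aA_1(X)$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiating \eqref{eq:identity} with respect to $X$ gives
\begin{equation}\label{eq:derivative}
L^{e(a-1)}A_2'\!\left(\frac{\lambda X+h}{L^e}\right)=\lambda^{a-1}A_1'(X).
\end{equation}

\textbf{Case 1:} $A_1'$ is not constant. Let $c_1$ be one of its roots. Then $c_2:=(\lambda c_1+h)/L^e$ is a root of $A_2'$, so it lies in $k$, and
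$$
x_2-c_2=\lambda(x_1-c_1)/L(y_1)^e .
$$
If $L$ is constant, we are in (1). Otherwise, write $A_i=\sum_j a_{ij}(X-c_i)^j$. For $0<j<a$, equation \eqref{eq:identity} gives
$$
a_{2j}\lambda^jL^{e(a-j)}=\lambda^aa_{1j},
$$
so $a_{1j}=a_{2j}=0$. Since $A_1'\neq0$, we have $p\nmid a$, and we are in (2).

\textbf{Case 2:} $A_1'$ is a nonzero constant. By \eqref{eq:derivative}, $A_2'$ and $L$ are constant too, and we may take $L=1$. If $h$ is constant, we are in (1).

Assume that $h$ is not constant. By \eqref{eq:identity}, the polynomial $A_2(\lambda X+h(Y))-\lambda^aA_1(X)$ does not involve $X$. As $h(Y)$ is transcendental over $k(X)$, this gives an identity
$$
A_2(\lambda X+T)=\lambda^aA_1(X)+R(T)
$$
for some polynomial $R$. Setting $T=0$ shows that $A_2(\lambda X)-\lambda^aA_1(X)$ is constant. Hence $A_2(X+T)-A_2(X)$ does not involve $X$, so $A_2-A_2(0)$ is additive. The same then holds for $A_1$, and we are in (3).
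\end{proof}

\begin{corollary}\label{cor:sep}
Let $(A,B)$ be admissible. Suppose that $A$ is not of the form $(X-c)^a+c'$ and that $A-A(0)$ is not additive. Then the automorphisms of the function field $A(x)=B(y)$ are exactly the maps $(x,y)\mapsto(\nu_1(x),\nu_2(y))$ with $\nu_1,\nu_2$ affine and
$$
A\circ\nu_1=\kappa A+\kappa',\qquad B\circ\nu_2=\kappa B+\kappa'
$$
for some $\kappa\in k^\times$ and $\kappa'\in k$. Likewise, any isomorphism with the function field of another admissible pair is affine in each variable.
\end{corollary}

\section{The automorphism group of $\cK_{n,f}$}\label{sec:aut}

We may assume that $f$ is monic. If $m\geq n+2$, then $(Y^n,f)$ is an admissible pair. If $m\leq n-2$, then $(f,Y^n)$ is admissible. In the remaining cases $\cK_{n,f}$ is the function field of a nonsingular plane curve, which we treat separately.

\subsection{The case $|m-n|\geq2$}

For $m\geq n+2$, Theorem \ref{thm:gonal} shows that every automorphism preserves $k(x)$, so $C_n$ is normal. We turn to small $m$.

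\begin{proposition}\label{prop:small}
Let $m\leq n-2$. If $C_n$ is not normal, then $f$ is equivalent to a polynomial of the form (a) or (c) in Section \ref{sec:special}. In case (c), the normalizer of $C_n$ has index $Q^2$ in $\aut(\cK_{n,f})$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:sep} to an automorphism that does not preserve $k(x)$. It is of kind (2) or (3).

\textbf{Kind (2):} Here $p\nmid m$ and $f\sim x^m+1$, so we may take $f=x^m+1$. View the field as the Kummer extension $x^m=y^n-1$ of $k(y)$. The automorphism induces an element of $\Gamma_{y^n-1}$ that moves $\infty$, so $n\equiv0$ or $-1\pmod m$. In the second case, Lemma \ref{lem:sets} shows that $n+1$ is a power of $p$. This is impossible, since $m\mid n+1$ and $p\nmid m$. Hence $m\mid n$.

\textbf{Kind (3):} After translating $x$ we may assume that $f$ is additive. Write the automorphism as $(x,y)\mapsto(\lambda x+h_1(y),\alpha(y+\beta))$ with $h_1$ non-constant. Then \eqref{eq:identity} gives
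$$
f(\lambda X)=\lambda^mf(X),\qquad f(h_1(Y))=\alpha^n(Y+\beta)^n-\lambda^mY^n .
$$
The degree of $f(h_1(Y))$ is positive and divisible by $p$, while $p\nmid n$. So $\alpha^n=\lambda^m$ and $\beta\neq0$. With $h_2:=h_1/\lambda$ we obtain
\begin{equation}\label{eq:additive}
f(h_2(Y))=(Y+\beta)^n-Y^n .
\end{equation}
In particular $\deg h_2\leq(n-1)/m\leq(n-1)/2$.

Write $n-1=Qu$, where $Q$ is the largest power of $p$ dividing $n-1$, or $Q=1$ if there is none. Differentiating \eqref{eq:additive} gives
$$
f'(0)\,h_2'(Y)=n\left((Y^Q+\beta^Q)^u-Y^{Qu}\right).
$$
If $u>1$, the right side has degree $Q(u-1)\geq(n-1)/2>\deg h_2'$, which is absurd. Thus $n=Q+1$, and $h_0:=h_2-h_2(0)$ satisfies
\begin{equation}\label{eq:h0}
f(h_0(Y))=\beta Y^Q+\beta^QY .
\end{equation}
The polynomial $h_0(Y+T)-h_0(Y)-h_0(T)$ takes values in the finite kernel of $f$, so it is zero, and $h_0$ is additive. Substituting $Y=\beta W$ in \eqref{eq:h0} shows that $\beta^{-(Q+1)}f$ is of the form (c).

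Finally, let $f$ and $h$ be as in (c). The computation above does not depend on $f$ being monic. Since $p\mid m$, every automorphism is of kind (1) or (3), so the group acts on the $y$-line by affine maps. Those of kind (1) form the normalizer of $C_n$, and they fix $y=0$. Those of kind (3) have $\beta\neq0$, with $\beta$ as in \eqref{eq:h0}.

For such a $\beta$, choose $\theta$ with $\theta^Q=\beta$. Then
$$
f\big(h_0(Y)-h(\theta Y)\big)=(\beta^Q-\theta)Y .
$$
Since $m>1$, this forces $\beta^Q=\theta$, that is, $\beta\in\F_{Q^2}$. All such $\beta$ occur, by \eqref{eq:translations}. So the orbit of $y=0$ has $Q^2$ elements, and its stabilizer is the normalizer of $C_n$.
\end{proof}

\subsection{The case $|m-n|\leq1$}

Now $\cK_{n,f}$ is the function field of a nonsingular plane curve $\Psi=0$ of degree $N\geq4$, where
$$
\Psi=\begin{cases}Y^N-G(X,Z)&\text{with } N=n,\text{ if } m\in\{n-1,n\},\\
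Y^{N-1}Z-G(X,Z)&\text{with } N=n+1,\text{ if } m=n+1.\end{cases}
$$
Here $G$ is a squarefree binary form of degree $N$. We call these presentations \emph{outer} and \emph{inner}, respectively. In both, $k(x)$ is given by the projection from the \emph{center} $P:=(0:1:0)$. In the inner case, $P$ is the only point of the curve on the line $Z=0$.

We use Noether's theorem, which holds in every characteristic (see \cite{Har}). A nonsingular plane curve of degree $N\geq4$ has gonality $N-1$, and every isomorphism between two such curves is induced by a projective linear map.

Two presentations of the same field therefore give two centers in the same plane. The next lemma describes when they can differ. Parts (1) and (2) also follow from \cite{Fuk}, and we include a direct proof.

\begin{lemma}\label{lem:plane}
Suppose that a nonsingular plane curve of degree $N\geq 4$ has presentations $\cK_{n,f}$ and $\cK_{n',g}$ as above, with distinct centers $P$ and $P'$.
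\begin{enumerate}
\item If both are outer, then $f\sim g\sim x^N+1$.
\item If both are inner, then $N=4$ and $f\sim g\sim x^4+1$.
\item If the first is outer and the second is inner, then $f\sim x^{N-1}+1$ and $g\sim x^N+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates of the first presentation, and write $P'=(x_0:y_0:z_0)$ and $v:=(x_0,z_0)\neq0$. Let $\partial_v$ and $\partial_{P'}$ denote directional derivatives. We have $\partial_vG\neq0$. Otherwise, in suitable coordinates, $G(X,1)$ would have degree at least $N-1$ and zero derivative, so $G$ would not be squarefree.

The second presentation provides a linear form $\ell$ with $\ell(P')\neq0$, and a basis $\ell_1,\ell_2$ of the linear forms vanishing at $P'$, such that
$$
\Psi=c\,\ell^N-\widetilde G(\ell_1,\ell_2)\qquad\text{or}\qquad \Psi=c\,\ell^{N-1}\ell_1-\widetilde G(\ell_1,\ell_2).
$$
Accordingly, $\partial_{P'}\Psi$ is a nonzero multiple of $\ell^{N-1}$ or of $\ell^{N-2}\ell_1$. In (1) and (2) it is enough, by symmetry, to prove the claim about $f$.

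(1) We have $\partial_{P'}\Psi=Ny_0Y^{N-1}-\partial_vG$. If $y_0=0$, then $\ell$ is a form in $X$ and $Z$, and we may arrange that $\ell=X$ and $P'=(1:0:0)$. Comparing the two expressions for $\Psi$ shows that $G$ is a combination of $X^N$ and $Z^N$.

If $y_0\neq0$, then $\ell=\alpha Y+\ell_0(X,Z)$ with $\alpha\neq0$ and $\ell_0\neq0$, and $\ell^{N-1}$ has no mixed terms. Hence $N-1=Q$ is a power of $p$. Arrange that $v=(1,0)$, and restrict both expressions for $\Psi$ to the line $Y=y_0X$. On this line $\ell_1$ and $\ell_2$ are multiples of $Z$, so $G$ is a linear combination of $(Q+1)$-th powers of linear forms. It therefore lies in the space \eqref{eq:forms}. As in the proof of Lemma \ref{lem:sets}, $G$ is equivalent to $X^N+Z^N$.

(2) The point $P'$ lies on the curve, so $z_0\neq0$. After a translation of $x$ we have $P'=(0:y_0:1)$. With $n=N-1\geq 3$,
$$
\partial_{P'}\Psi=Y^{n-1}(Y+ny_0Z)-G_Z .
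$$
This form is divisible by $\ell^{n-1}$, and $\ell$ is not a multiple of $Y$ because $G_Z\neq0$. Its derivative with respect to $Y$ is
$$
nY^{n-2}\big(Y+(n-1)y_0Z\big),
$$
which must be divisible by $\ell^{n-2}$. Hence $n=3$, and $\ell$ is a multiple of $Y+2y_0Z$ with $2y_0\neq0$. Substituting $Y=-2y_0Z$ gives $G_Z=4y_0^3Z^3$. As $p\neq2,3$, the form $G$ is a combination of $X^4$ and $Z^4$.

(3) Here $p\nmid N(N-1)$, and $\ell^{N-2}$ divides $Ny_0Y^{N-1}-\partial_vG$. If $y_0\neq0$, differentiating with respect to $Y$ shows that $\ell$ is a multiple of $Y$. Then $\partial_vG=0$, a contradiction.

So $y_0=0$, and $\ell,\ell_1$ are forms in $X$ and $Z$. We may take $\ell=X$, $\ell_1=Z$ and $\ell_2=Y$. Comparing the two expressions for $\Psi$ gives
$$
\Psi=Y^N+cX^{N-1}Z-c'Z^N,
$$
from which both claims follow.
\end{proof}

We can now collect the results on automorphism groups.

\begin{theorem}\label{thm:aut}
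Let $p\nmid n$, let $f$ be separable, and suppose that $\cK_{n,f}$ has genus at least two. Then $\aut(\cK_{n,f})$ is a central extension of $\Gamma_f$ by $C_n$, unless $f$ is equivalent to one of the following polynomials. In these cases $C_n$ is not normal.
\begin{enumerate}
\item[(a)] $x^m+1$ with $m\mid n$.
\begin{itemize}
\item For $m<n$, the group is a central extension of $\Gamma$ by a cyclic group of order $m$. Here $\Gamma=\mathrm{PGL}(2,n-1)$ if $n-1$ is a power of $p$, and $\Gamma$ is dihedral of order $2n$ otherwise.
\item For $m=n$, the group is $\mathrm{PGU}(3,n-1)$ if $n-1$ is a power of $p$, and $(\mathbb{Z}/n\mathbb{Z})^2\rtimes S_3$ otherwise.
\end{itemize}
\item[(b)] $x^4+1$, with $n=3$. The group is a central extension of $A_4$ by a cyclic group of order four.
\item[(c)] An additive polynomial $f$ of degree $m$ as in Section \ref{sec:special}(c), with $n=Q+1$. The group is generated by the normalizer of $C_n$ and the maps \eqref{eq:translations}. Its order is
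$$
mQ^2(Q+1)(p^r-1),
$$
where $\F_{p^r}$ is the largest subfield of $k$ over which the roots of $f$ form a vector space.
\end{enumerate}
\end{theorem}

\begin{proof}
If $C_n$ is normal, Lemma \ref{lem:normalizer} gives the group. Suppose that it is not. Then $m\leq n+1$ by Theorem \ref{thm:gonal}. For $m\leq n-2$, Proposition \ref{prop:small} gives (a) or (c). For $|m-n|\leq1$, some automorphism moves the center, and Lemma \ref{lem:plane} gives (a) with $m=n$, or (b). Non-normality in the three cases was shown in Section \ref{sec:special}.

It remains to identify the groups. In (a) with $m<n$, write the field as $x^m=y^n-1$. Since $n\geq m+2$, the group is a central extension of the stabilizer of $\mu_n$, which is given by Lemma \ref{lem:sets}. The groups for $m=n$ are those of the Fermat function fields \cite{Leo}.

In (b), use the outer presentation $x^4=y^3-1$. As $p\neq2,3$, its branch set is not projectively equivalent to $\mu_4$. By Lemma \ref{lem:plane} its center is fixed by every automorphism, so Lemma \ref{lem:normalizer} applies.

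In (c), $\Gamma_f$ consists of the affine maps preserving the roots of $f$, so it has order $m(p^r-1)$. The result now follows from Lemma \ref{lem:normalizer} and Proposition \ref{prop:small}.
\end{proof}

\section{Isomorphism classes}\label{sec:iso}

Besides changes of the coordinate $x$, there is one evident source of isomorphisms: the variables in $y^n=x^{n'}+1$ can be exchanged. We show that there is no other.

\begin{theorem}\label{thm:iso}
Let $p\nmid nn'$, let $f$ and $g$ be separable, and suppose that $\cK_{n,f}$ and $\cK_{n',g}$ have genus at least two. They are isomorphic if and only if
\begin{enumerate}
\item $n=n'$ and $f\sim g$, or
\item $f\sim x^{n'}+1$ with respect to $n$, and $g\sim x^n+1$ with respect to $n'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are clearly sufficient. Assume that the fields are isomorphic, and put $m:=\deg f$ and $m':=\deg g$.

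The function field of a nonsingular plane curve of degree $N\geq4$ has infinitely many rational subfields of the smallest index $N-1$, given by the projections from the points of the curve. By Theorem \ref{thm:gonal}, it follows that $|m-n|\leq1$ if and only if $|m'-n'|\leq1$. Up to symmetry, four cases remain.

\textbf{Case 1:} Both fields are given by plane curves. If the two centers coincide, the isomorphism matches the two subfields $k(x)$, and (1) holds by Lemma \ref{lem:normalizer}. Otherwise, Lemma \ref{lem:plane} gives (1) or (2).

\textbf{Case 2:} $m\geq n+2$ and $m'\geq n'+2$. By Theorem \ref{thm:gonal}, the isomorphism matches the two subfields $k(x)$, so (1) holds.

\textbf{Case 3:} $m\leq n-2$ and $m'\geq n'+2$. Apply Theorem \ref{thm:sep} to the pairs $(f,Y^n)$ and $(Y^{n'},g)$. We get $m=n'$, which is not divisible by $p$, so the isomorphism is not of kind (3). For both remaining kinds, \eqref{eq:identity} shows that $f-(X-c)^{m}$ is constant for some $c\in k$. Thus $f\sim x^{n'}+1$. Exchanging the variables gives $\cK_{n',g}\simeq\cK_{n',x^n+1}$, and Case 2 shows that $g\sim x^n+1$. So (2) holds.

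\textbf{Case 4:} $m\leq n-2$ and $m'\leq n'-2$. Theorem \ref{thm:sep} gives $m=m'$. An isomorphism of kind (1) matches the two subfields $k(x)$, and we are done.

For kind (3), $m$ is a power of $p$, so it is prime to $n$ and $n'$. Equality of the genera then gives $n=n'$. Also $g(\lambda X)-\lambda^mf(X)$ is constant and $f-f(0)$ is additive. So the roots of $f$ and $g$ differ by an affine map, and $f\sim g$.

For kind (2), both $f$ and $g$ are equivalent to $x^m+1$, and it remains to show that $n=n'$. Exchanging the variables and using Case 2, we find that $x^n-1\sim x^{n'}-1$ with respect to $m$. Suppose $n'<n$. Then $n'=n-1$, and $\mu_n$ is projectively equivalent to $\mu_{n'}\cup\{\infty\}$. The stabilizer of the latter set is therefore transitive on it. Since $n'\geq4$, Lemma \ref{lem:sets} shows that $n=n'+1$ is a power of $p$. This contradicts $p\nmid n$, and the case $n<n'$ is symmetric.
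\end{proof}

In particular, for fixed $n$ the isomorphism classes of the fields $\cK_{n,f}$ correspond exactly to the equivalence classes of the polynomials $f$. This remains true in the exceptional cases of Theorem \ref{thm:aut}.

\end{document}
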